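\documentclass{article}

\usepackage{amsmath,amssymb,theorem}

\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathfrak h}
\newcommand{\II}{I\!I}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hspace*{\fill} $\Box$\medskip}

\theoremstyle{break}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}

\begin{document}

\begin{center}
{\Large\bf The generalized Kac-Moody algebras of singular}\\[0.2cm]
{\Large\bf weight which are bosonic strings}\\[1.5cm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
It has been conjectured that every generalized Kac-Moody algebra whose
denominator identity is an automorphic product of singular weight is
the Lie algebra of physical states of a bosonic string. We determine
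the strings of rank at least 3 which give such Lie algebras. They are
exactly the self-dual strings built from cyclic orbifolds of
coinvariant sublattices of the Leech lattice. Then we disprove the
conjecture by an example of rank 6.
\vspace*{1cm}

\section{Introduction}

A generalized Kac-Moody algebra is given by generators and relations,
and this description usually hides its symmetries. For a few of these
Lie algebras a natural construction is known. The first example is the
fake monster algebra, which Borcherds \cite{B1} obtained as the space
of physical states of a bosonic string on a $26$-dimensional torus. Its
denominator function is an automorphic product \cite{B4} on
$O_{26,2}(\R)$ of weight $12$. This is the singular weight, i.e.\ the
least positive weight $n/2-1$ of a holomorphic automorphic form on
$O_{n,2}(\R)$.

Scheithauer \cite{S} showed that the completely reflective products of
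singular weight and squarefree level give $10$ generalized Kac-Moody
algebras. One is the fake monster algebra, and a second one was
realized as a string by H\"ohn and Scheithauer \cite{HS1}. Creutzig,
Klauer and Scheithauer \cite{CKS} realized four of them, assuming the
existence of certain vertex operator algebras. M\"oller \cite{M1},
\cite{M2} realized all ten without this assumption. The strings
belonging to the holomorphic vertex operator algebras of central charge
$24$ are treated in \cite{HS2}, \cite{DSW} and \cite{SWW1}. Sun, Wang
and Williams \cite{SWW2} have classified the products of singular
weight on lattices which split two unimodular hyperbolic planes.

These results support a conjecture which goes back to Problem 8 in
\cite{B5} and is stated in \cite{M1}, \cite{M2} and \cite{SWW1}. It
says that {\em all} generalized Kac-Moody algebras whose denominator
identities are automorphic products of singular weight can be realized
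as bosonic strings. We decide which of them can, and we show that the
conjecture is false.

By a string of rank $n$ we mean a conformal vertex algebra
\[ M=\bigoplus_{\al\in\Gamma} C_\al\otimes\pi_\al \]
of central charge $26$, where $\Gamma$ is a Lorentzian lattice of rank
$n\geq 3$, the $\pi_\al$ are Fock spaces and the internal spaces
$C_\al$ have nonnegative conformal weights. The precise definition is
in section 3. We do not assume rationality, unitarity or modular
invariance. The BRST cohomology of $M$ at ghost number one is a Lie
algebra $G(M)$.

Let $\nu$ be an automorphism of the Leech lattice $\Lambda$ with
fixpoint lattice $\Lambda^\nu\neq 0$, let $\Lambda_\nu$ be the
orthogonal complement of $\Lambda^\nu$, and let
$C(\nu)=V_{\Lambda_\nu}^{\hat\nu}$ be the fixed subalgebra of a lift of
$\nu$. We call $M$ a Conway string if
\[ M=\bigoplus_{\gamma\in L'/L} C_\gamma\otimes V_{\gamma+L} \]
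for an even Lorentzian lattice $L$, where $C_\gamma$ runs exactly once
through the irreducible modules of some $C(\nu)$. Our first result is
the following (Proposition \ref{conway} and Theorem \ref{class}).

\medskip
{\em For a string $M$ the following are equivalent.
\begin{enumerate}
\item[a)] $G(M)$ is a generalized Kac-Moody algebra whose denominator
function is a holomorphic automorphic form of singular weight.
\item[b)] $G(M)$ is a generalized Kac-Moody algebra whose denominator
function is a holomorphic automorphic product of singular weight.
\item[c)] $M$ is a Conway string.
\end{enumerate}}

Hence only finitely many Lie algebras arise in this way, and their
ranks lie in $\{4,6,8,10,12,14,18,26\}$. The implication from c) to b)
follows the method of \cite{M2}. The main point is that a) implies c).

Our second result is the counterexample (Theorems \ref{den} and
\ref{counter}).

\medskip
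{\em There is a generalized Kac-Moody algebra of rank $6$ with
denominator identity
\[ e^\rho\prod_{\al>0}(1-e^\al)^{[F_\al](-\al^2/2)}
=\sum_{w\in W}\det(w)\,w\Big(e^\rho\prod_{k\geq1}
(1-e^{3k\rho})^2(1-e^{9k\rho})^2\Big) \]
which is not realized by any string, although this identity is the
expansion of a reflective automorphic product of singular weight.}
\medskip

Here $F$ is a modular form for the Weil representation of a lattice of
level $27$ with nonnegative integral coefficients. It looks like the
character of a Conway string for an automorphism of cycle shape
$3^29^2$, but $\Lambda$ has no such automorphism. This is similar to
the existence of replicable functions which do not come from the
monster \cite{ACMS}. The example says nothing about natural
constructions other than bosonic strings, and we do not determine all
Lie algebras of singular weight which fail to be strings.

We describe the contents of the sections.

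In section 2 we study norm $0$ roots of generalized Kac-Moody algebras
of singular weight.

In section 3 we define strings and recall their physical states.

In section 4 we recover the Leech lattice from a string of singular
weight and prove the classification.

In section 5 we construct $F$ from a Sylow $3$-subgroup of $M_{24}$.

In section 6 we derive the counterexample.

\section{Generalized Kac-Moody algebras of singular weight}

In this section we fix our conventions and draw some consequences from
the singular weight. We write $e(x)=e^{2\pi ix}$, and $[f](x)$ for the
coefficient of $q^x$ in $f$. Lie algebras and vertex algebras are
complex. For generalized Kac-Moody algebras and their denominator
identity we refer to \cite{B2}.

Let $\h$ be a real quadratic space of signature $(n-1,1)$ with
$n\geq3$. We consider generalized Kac-Moody algebras $G$ with Cartan
subalgebra $\h\otimes\C$ and finite root multiplicities. We assume that
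the roots generate a lattice of rank $n$ in $\h$ on which the form is
rational up to a positive factor. The positive roots are those which
have negative inner product with a fixed vector of negative norm. This
vector also singles out the closed positive cone.

We say that $G$ has {\em singular weight} if for some $\rho\in\h$ the
series
\[ \Phi=e^\rho\prod_{\al>0}(1-e^\al)^{\mult(\al)} \]
is the expansion at some cusp of a holomorphic automorphic form of
weight $n/2-1$ for an arithmetic subgroup of $O_{n,2}(\R)$. A
multiplier of finite order is allowed. We use two standard properties
of such forms. The support of $\Phi$ consists of rational norm $0$
vectors in the positive cone, and the Fourier-Jacobi coefficients of
$\Phi$ are holomorphic Jacobi forms of weight $n/2-1$.

We call a vector $\delta\neq0$ of norm $0$ {\em abelian} if the roots
orthogonal to $\delta$ lie in $\R\delta$, there are infinitely many of
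them, and any two of them with $\al+\bt\neq0$ satisfy
$[G_\al,G_\bt]=0$.

\begin{prp}\label{null}
Suppose $G$ has singular weight. Let $\delta=\rho$ if $\rho\neq0$, and
otherwise let $\delta$ be any nonzero vector in the support of $\Phi$.
Then $\delta$ is abelian and $(\al,\delta)\leq0$ for all positive roots
$\al$. The support contains a second abelian vector
$\delta'\notin\R\delta$.
\end{prp}
{\em Proof:} Let $\al$ be a real simple root. The reflection $w_\al$
permutes the other positive roots, so that
$w_\al\Phi=-e^{\kappa\al}\Phi$ with $\kappa\al=w_\al\rho-\rho-\al$.
Hence $v^2=(v+\kappa\al)^2=0$ for all $v$ in the support. If
$\kappa\neq0$, then $(v,\al)$ is constant on the support and
$\log(e^{-\rho}\Phi)$ is supported in $\al^\perp$. This is impossible
because $\al$ is a root. Thus $\kappa=0$ and $(\rho,\al)=-\al^2/2$. It
follows that $(\rho,\al)<0$ for all positive real roots, and that there
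are no real roots if $\rho=0$.

The positive imaginary roots lie in the positive cone. So every
positive root has $(\al,\delta)\leq0$, with equality only for
$\al\in\R\delta$. A root in $\R\delta$ therefore involves only simple
roots in $\R\delta$. These are mutually orthogonal, and the statement
on brackets follows from the defining relations. The part of $\Phi$
supported on $\R\delta$ is
$e^\rho\prod_{s>0}(1-e^{s\delta})^{\mult(s\delta)}$. It is a nonzero
modular form of positive weight, so the product is infinite.

Since the roots span $\h$, the support is not contained in a line. This
gives $\delta'$ if $\rho=0$. Let $\rho\neq0$. If there were no real
roots, each $v$ in the support would be $\rho+\bt$ with $\bt$ in the
positive cone, and $v^2=0$ would force $v\in\R\rho$. So there is a real
simple root $\al$, and we take $\delta'=w_\al\rho$. \eop

Lie algebras of singular weight are obtained from Theorem 13.3 in
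\cite{B4}, which we need in the following form. Let $L$ be an even
lattice of signature $(n-1,1)$ with $n\geq4$ even. A modular form of
weight $1-n/2$ for the Weil representation of $L$ is a family of
functions $F_\gamma$, $\gamma\in L'/L$, holomorphic on the upper
halfplane and meromorphic at $\infty$, such that
\begin{align*}
F_\gamma(\tau+1)&=e(-\gamma^2/2)F_\gamma(\tau)\,,\\
F_\gamma(-1/\tau)&=\tau^{1-n/2}\,\frac{e((n-2)/8)}{\sqrt{|L'/L|}}
\sum_{\bt\in L'/L}e((\gamma,\bt))F_\bt(\tau)\,.
\end{align*}
For $\lambda=(\al,u)\in L'\oplus\II_{1,1}$ put
$c(\lambda)=[F_\al](-\lambda^2/2)$, and suppose that these numbers are
nonnegative integers. Then there is a holomorphic automorphic form
$\Psi$ of weight $c(0)/2$ on $L\oplus\II_{1,1}$. For primitive
$\lambda$ of positive norm it vanishes to order
$\sum_{d\geq1}c(d\lambda)$ on $\lambda^\perp$, and it has no other
zeros. For each Weyl chamber its expansion at the cusp given by
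$\II_{1,1}$ is, up to a constant factor,
\begin{equation}\label{product}
e^\rho\prod_{\al\in L',\ \al>0}(1-e^\al)^{c(\al)}
\end{equation}
with a vector $\rho$ depending on the chamber.

\section{Bosonic strings}

In this section we describe the vertex algebras which we admit and
their Lie algebras of physical states.

Let $\h$ be as above and let $\pi_\al$ be the Fock space of $\h$ with
highest weight vector $e^\al$. A {\em string} of rank $n$ is a
conformal vertex algebra of central charge $26$ with a nondegenerate
invariant bilinear form and a decomposition
\[ M=\bigoplus_{\al\in\Gamma}M_\al\,,\qquad M_\al=C_\al\otimes\pi_\al\,, \]
with the following properties.
\begin{enumerate}
\item[i)] $\Gamma$ is a lattice of rank $n$ in $\h$, and
$M_0=C_0\otimes\pi_0$ is a conformal subalgebra with the same conformal
vector as $M$.
\item[ii)] $C_0$ is a vertex operator algebra with $(C_0)_0=\C1$ and
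$(C_0)_1=0$.
\item[iii)] Each $C_\al$ is a nonzero $C_0$-module which is the direct
sum of finite dimensional $L_0$-eigenspaces $(C_\al)_k$ with $k\geq0$.
\end{enumerate}
The condition $(C_0)_1=0$ means that $\h$ contains all currents of
momentum $0$. The bound $k\geq0$ is a weak form of the positivity
assumed in the no-ghost theorem. The vertex algebras in \cite{B1},
\cite{HS1}, \cite{CKS} and \cite{M2} are of this type when $\h$ is
taken to be the full Cartan subalgebra.

A nonzero ideal of $M$ contains a homogeneous vector, and hence
contains $1$ because the form is nondegenerate. So $M$ is simple. It
follows that $Y(u,z)v\neq0$ for nonzero $u,v$ and that the $C_\al$ are
irreducible (\cite{LL}, section 4.5). The vertex operators factor as
$Y=Y_C\otimes Y_\pi$, where $Y_\pi$ is the usual intertwining operator
of Fock spaces, with
\[ Y_\pi(e^\al,z)e^\bt=z^{(\al,\bt)}
\exp\Big(\sum_{k>0}\al_{-k}z^k/k\Big)e^{\al+\bt}\,. \]

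The cohomology $G(M)$ of ghost number one of the BRST operator $Q$ is a
$\Gamma$-graded Lie algebra \cite{LZ} with $G(M)_0=\h\otimes\C$. We
write $\ch=\tr q^{L_0-c/24}$ for characters. For $\al\neq0$ we have
\begin{equation}\label{noghost}
\dim G(M)_\al=[\ch C_\al/\eta^{n-2}](-\al^2/2)
\end{equation}
(cf.\ \cite{FGZ}). This formula needs no positivity, as the argument in
section 4.4 of \cite{P} shows. Choose norm $0$ vectors $k,\bar k$ with
$(k,\bar k)=1$ and $(k,\al)\neq0$. Filter the finite dimensional
relative complex by the difference of the numbers of $k$- and
$\bar k$-oscillators. The leading term of $Q$ is the Koszul
differential $(k,\al)\sum_{j\neq0}c_{-j}\bar k_j$. Its cohomology
consists of the states without ghost, $k$- or $\bar k$-excitations.
They all have ghost number one, and they are counted by
(\ref{noghost}).

A primary vector $x\in M$ of weight $1$ defines a class in $G(M)$, and
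the bracket of two such classes is the class of $x_0y$. Let $\al\neq0$
have norm $0$. Then $M_\al$ has no negative weights, so that the
cochains of weight $0$ and ghost number $0$ are given by $(M_\al)_0$.
Hence the class of $x\in M_\al$ vanishes if and only if
$x\in L_{-1}(M_\al)_0$. If $\al,\bt$ are multiples of one norm $0$
vector, $u\in(C_\al)_1$ and $v\in(C_\bt)_1$, then
\begin{equation}\label{bracket}
(u\otimes e^\al)_0(v\otimes e^\bt)
=u_0v\otimes e^{\al+\bt}+u_1v\otimes\al_{-1}e^{\al+\bt}\,.
\end{equation}

We say that $M$ {\em realizes} a generalized Kac-Moody algebra $G$ if
there is an isomorphism $G(M)\to G$ which identifies the Cartan
subalgebras. It may rescale their bilinear forms by any positive
factor.

Let $\nu\in O(\Lambda)$ with $\Lambda^\nu\neq0$. All lifts $\hat\nu$ of
$\nu$ to $V_{\Lambda_\nu}$ are conjugate. The vertex operator algebra
$C(\nu)=V_{\Lambda_\nu}^{\hat\nu}$ is strongly rational \cite{CM} and
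has no vectors of weight $1$. Its irreducible modules are simple
currents \cite{M1}, \cite{L}, and all but $C(\nu)$ itself have positive
conformal weight. With the conformal weight modulo $1$ as quadratic
form they form a discriminant form $D(\nu)$, and the $S$-matrix of
their characters is $|D(\nu)|^{-1/2}e(-(\gamma,\bt))$ (\cite{EMS},
section 3).

A {\em Conway string} of class $\nu$ is a string such that
$C_0\cong C(\nu)$, $\Gamma=L'$ for an even lattice $L$, and
$\al\mapsto C_\al$ induces an isomorphism $L'/L\to D(\nu)$. This
isomorphism reverses the sign of the quadratic form, and $M$ is the
corresponding simple current extension of $C(\nu)\otimes V_L$. The rank
is $n=\dim\Lambda^\nu+2$, which is even. The next proposition is proved
in the same way as the ten cases in \cite{M2}.

\begin{prp}\label{conway}
If $M$ is a Conway string, then $G(M)$ is a generalized Kac-Moody
algebra whose denominator function is a holomorphic automorphic product
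of singular weight.
\end{prp}
{\em Proof:} The form on $M$ induces a nondegenerate invariant
symmetric form on $G(M)$ (cf.\ \cite{M2}, section 4). The subalgebra
$\h\otimes\C$ is self-centralizing, the root spaces are finite
dimensional, and the roots lie in $\h$ and have norm at most $2$. By
Theorem 2 in \cite{B3}, in the complex version given in \cite{M2}, such
a Lie algebra is a generalized Kac-Moody algebra if the root spaces of
positive multiples of any norm $0$ vector commute.

Let $\delta\in L$ be primitive of norm $0$. The operators $Y_C$ make
the sum $A$ of the $C_\gamma$, $\gamma\in(\R\delta\cap L')/\Z\delta$,
into a simple current extension of $C(\nu)$. So $A$ is strongly
rational and $A_1$ is reductive \cite{DM}. The cyclic grading defines
an automorphism of $A_1$ of finite order without nonzero fixed vectors.
A nonzero semisimple Lie algebra has no such automorphism, so $A_1$ is
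abelian. By (\ref{noghost}) the space $G(M)_{s\delta}$ is spanned by
the classes of $u\otimes e^{s\delta}$ with $u\in(C_{s\delta})_1$ and,
for integral $s$, of $h_{-1}e^{s\delta}$ with $h\perp\delta$. By
(\ref{bracket}) and the analogous formula for $h_{-1}e^{s\delta}$, the
$0$-product of two such vectors is zero or a multiple of
$L_{-1}e^{(s+s')\delta}$. Hence the root spaces commute.

The functions $F_\gamma=\ch C_\gamma/\eta^{n-2}$ form a modular form of
weight $1-n/2$ for the Weil representation of $L$, and
$F_0=q^{-1}+(n-2)+\ldots$ Now compare (\ref{product}) with
(\ref{noghost}). \eop

\section{Classification of the strings of singular weight}

In this section $M$ is a string such that $G=G(M)$ is a generalized
Kac-Moody algebra of singular weight. We attach a vertex operator
algebra of central charge $24$ to an abelian vector and show that it is
$V_\Lambda$. The first step imitates the construction of the Niemeier
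lattices from norm $0$ vectors of $\II_{25,1}$ (see \cite{CS}, and
\cite{H}, \cite{CLM} for related constructions with vertex operator
algebras).

Choose $\delta,\delta'$ as in Proposition \ref{null}. Let $E$ be their
span and $\delta^*$ the multiple of $\delta'$ with
$(\delta,\delta^*)=-1$. The projections of $\Gamma$ to $E$ and
$E^\perp$ are lattices because $E$ is rational. We write
\[ \al=\mu+m\delta^*+s\delta\,,\qquad \mu\in E^\perp,\qquad
\al^2/2=\mu^2/2-ms\,, \]
and call $m$ the level of $\al$. Let $U_\al$ be the tensor product of
$C_\al$ with the Fock space of $E^\perp$ of momentum $\mu$. Its weights
are nonnegative and lie in $ms+\Z$, and (\ref{noghost}) becomes
\begin{equation}\label{multU}
\mult(\al)=\dim(U_\al)_{1+ms}\,.
\end{equation}

Let $\tilde X_m$ be the sum of the $U_\al$ of level $m$, and let
$\tilde V=\tilde X_0$. The fields $Y_\pi(e^{s\delta},z)$ commute with
each other, and their matrix coefficients between highest weight
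vectors of level $m$ are $z^{-sm}$. We take these matrix coefficients
in the Jacobi identity of $M$. The result is that $\tilde V$ is a
vertex algebra of central charge $24$ and that $\tilde X_m$ is a
twisted $\tilde V$-module, on which the fields of $U_{\mu+s\delta}$
have exponents in $sm+\Z$ (cf.\ \cite{DL}).

\begin{prp}\label{period}
The $0$-product on $\tilde V_1$ vanishes. We have
$\tilde V_0=\C[t,t^{-1}]$, where $L_{-1}t=0$ and the degree of $t$ is a
positive multiple of $\delta$.
\end{prp}
{\em Proof:} The space $\tilde V_0$ is the sum of the
$(C_{s\delta})_0$. As there are no negative weights, it generates a
commutative vertex algebra, i.e.\ a commutative associative algebra
with derivation $L_{-1}$. The form on $M$ is nondegenerate, so every
nonzero homogeneous $t\in\tilde V_0$ has an inverse. The vector
$t^{-1}L_{-1}t$ lies in $(C_0)_1=0$. Thus $L_{-1}\tilde V_0=0$, and
$\tilde V_0$ is either $\C$ or a ring of Laurent polynomials. By
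invariance of the form the vectors in $(C_{s\delta})_1$ are primary.

Since $\delta$ is abelian, (\ref{multU}) shows that $(U_\al)_1=0$ if
$m=0$ and $\mu\neq0$. So $\tilde V_1$ is the sum of the
$(C_{s\delta})_1$ and of $\tilde V_0\otimes E^\perp$, and the last
summand is central. Let $u\in(C_\al)_1$ and $v\in(C_\bt)_1$ with
$\al,\bt\in\R\delta$. If $\al+\bt=0$, then $u_0v\in(C_0)_1=0$.
Otherwise the class of (\ref{bracket}) vanishes in $G$. Then this
vector lies in $(C_{\al+\bt})_0\otimes\delta_{-1}e^{\al+\bt}$, and
again $u_0v=0$.

Suppose $\tilde V_0=\C$. Then $(C_{s\delta})_1\neq0$ for infinitely
many $s>0$. For each of them choose $u^s\in(C_{s\delta})_1$ and
$v^s\in(C_{-s\delta})_1$ with $u^s_1v^s=1$. The modes of these vectors
span a Heisenberg algebra, so the vectors $u^s_{-1}v^s$ are linearly
independent. They lie in the finite dimensional space $(C_0)_2$, which
is a contradiction. \eop

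We rescale $\delta$ so that $t$ has degree $\delta$. The field of $t$
on $\tilde X_m$ is a constant invertible operator which commutes with
$\tilde V$. In particular all levels are integers. Put
\[ V=\tilde V/(t-1)\tilde V\,,\qquad X_m=\tilde X_m/(t-1)\tilde X_m\,. \]
Then $V$ is a vertex operator algebra of central charge $24$ with
$V_0=\C1$. It has an automorphism $g$ of finite order which acts by
$e(s)$ on the image of $U_{\mu+s\delta}$. The unique maximal ideal of
$V$ is stable under $g$ and under the zero modes of $E^\perp$, so it is
spanned by images of homogeneous vectors. Since $M$ is simple, $V$ is
simple.

The Lie algebra $V_1$ is abelian and its bilinear form is
nondegenerate. We have $V_1^g=E^\perp\otimes\C$ and
\begin{equation}\label{eigen}
\mult(s\delta)=\dim\{v\in V_1\mid gv=e(s)v\}\qquad\text{for }s>0\,.
\end{equation}
Let $r=\dim V_1$, so that $r\geq n-2>0$.

Proposition \ref{period} also holds for $\delta'$. It gives a positive
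integer $N$ and isomorphisms $U_\al\cong U_{\al+N\delta^*}$ which
preserve the weights. Hence
\begin{equation}\label{periodic}
\ch X_N=\ch X_{2N}=\ch V\,.
\end{equation}

Now write $e^\al=\zeta^\mu p^mq^s$ and
$\Phi=\sum_{m\geq0}\psi_m(q,\zeta)p^m$. Then
\[ \psi_0=e^\rho\prod_{s>0}(1-q^s)^{\mult(s\delta)}\,, \]
where $e^\rho$ is a power of $q$. For $m\geq1$ let
$P_m(q,\zeta)=\sum\mult(\al)\zeta^\mu q^s$, summed over the $\al$ of
level $m$. The product formula for $\Phi$ says
\begin{equation}\label{log}
-\log\Big(1+\sum_{m\geq1}\frac{\psi_m}{\psi_0}\,p^m\Big)
=\sum_{m\geq1}p^m\sum_{a|m}\frac1a\,P_{m/a}(q^a,\zeta^a)\,.
\end{equation}

We study this identity for $\zeta=1$ and $q=e^{-2\pi y}$ with $y\to0$.
The $\psi_m(q)$ are holomorphic modular forms, so they are bounded by
powers of $1/y$. In particular all $P_m(q)$ converge. For $\theta>0$
the logarithm of $\prod_{k\geq0}(1-q^{k+\theta})^{-1}$ is asymptotic to
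$\pi/12y$. With (\ref{eigen}) we obtain
\begin{equation}\label{upper}
|\psi_m(q)/\psi_0(q)|\leq\exp\big((\pi r/12+o(1))/y\big)\,.
\end{equation}

By (\ref{multU}) the series $P_m(q)$ is obtained from
$\ch X_m(q^{1/m})$ by keeping, in each $U_\al$, the weights in one
class modulo $m$. Since $E^\perp\neq0$ we have
$\dim(U_\al)_k\leq\dim(U_\al)_{k+1}$. So the ratio of the contributions
of any two classes lies between $q$ and $q^{-1}$. If $X_m\neq0$, this
gives
\begin{equation}\label{decimate}
mP_m(q)\sim\ch X_m(q^{1/m})\,.
\end{equation}
In this case $X_m$ contains a Fock space of $r$ twisted bosons, so that
\begin{equation}\label{lower}
P_m(q)\geq\exp\big((\pi rm/12+o(1))/y\big)\,.
\end{equation}

\begin{prp}\label{heis}
We have $X_1\neq0$. The conformal vector of $V$ is that of the
Heisenberg algebra generated by $V_1$. In particular $r=24$.
\end{prp}
{\em Proof:} Let $m$ be the least positive level. Then
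$P_m=-\psi_m/\psi_0$ by (\ref{log}). The estimates (\ref{upper}) and
(\ref{lower}) imply $m=1$.

The series $P_1(q,\zeta)$ is the character of $X_1$, refined by the
momentum $\mu$. The space $X_1$ is the tensor product of the twisted
Fock space of $V_1$ and the space $\Omega$ of vectors annihilated by
the positive modes of $V_1$. By (\ref{eigen}) there are
$\mult(s\delta)$ oscillators which raise the weight by $s$. The
character of $\Omega$ is therefore
\[ P_1(q,\zeta)\prod_{s>0}(1-q^s)^{\mult(s\delta)}
=-e^{-\rho}\psi_1(q,\zeta)\,. \]
The support of $\Phi$ has norm $0$, so $\psi_1$ contains only the
monomials $\zeta^\mu q^{\mu^2/2}$. Hence all vectors in $\Omega$ with a
given momentum $\mu$ have the same weight.

Let $\omega'$ be the difference of the two conformal vectors. Its modes
$L'_k$ satisfy the Virasoro relations and commute with the modes of
$V_1$, so they preserve $\Omega$ and $\mu$. For $k\neq0$ they change
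the weight and must vanish on $\Omega$. Then so does
$L'_0=[L'_1,L'_{-1}]/2$. It follows that the field of $\omega'$
vanishes on $X_1$. But $\omega'$ comes from a vector in $U_0$, and $M$
is simple. Hence $\omega'=0$. \eop

\begin{prp}\label{leech}
The vertex operator algebra $V$ is isomorphic to $V_\Lambda$.
\end{prp}
{\em Proof:} Decompose the space of vectors in $V$ annihilated by the
positive modes of $V_1$ into generalized eigenspaces $\Omega_\lambda$,
$\lambda\in V_1$, for the zero modes. By Proposition \ref{heis} the
weight of $\Omega_\lambda$ is $\lambda^2/2$. So $\Omega_0=\C1$, and
$\lambda^2/2$ is a positive integer for all other $\lambda$ which
occur. As $V$ is simple, the $\lambda$ which occur form a group $K$,
and $V$ contains the Fock space of each of them exactly once. The form
on $K$ is positive definite and even. Elements of $K$ which are
independent over $\Z$ have a nonsingular Gram matrix and so are
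independent over $\C$. Thus $K$ is an even lattice of rank $k\leq24$.
It has no vectors of norm $2$ because $\dim V_1=24$. We have
\begin{equation}\label{chV}
\ch V(q)=\theta_K/\eta^{24}\sim\det(K)^{-1/2}\,y^{12-k/2}\,e^{2\pi/y}\,.
\end{equation}

Put $P=P_1(q)=-\psi_1/\psi_0$. By (\ref{upper}) and (\ref{lower}) we
have $\log P\sim2\pi/y$ and $\psi_m/\psi_0=O(P^{1+\epsilon})$ for all
$m$ and all $\epsilon>0$. The coefficient of $p^m$ on the left of
(\ref{log}) is $P^m/m$ plus a linear combination of products of at most
$m-1$ of the $\psi_j/\psi_0$. So it is asymptotic to $P^m/m$. All terms
on the right are nonnegative, so that $P_m(q)=O(P^m)$ for every $m$. It
follows that
\[ P_{m/a}(q^a)\leq\exp\big((2\pi m/a^2+o(1))/y\big)\,, \]
and the terms with $a>1$ in (\ref{log}) are negligible. With
(\ref{decimate}) we find
\[ \ch X_m(q^{1/m})\sim P^m\,. \]
Taking $m=N$ and $m=2N$ and using (\ref{periodic}), we obtain
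$\ch V(q^{1/2})\sim\ch V(q)^2$. By (\ref{chV}) this forces $k=24$ and
$\det(K)=1$. So $K$ is the Leech lattice. A simple vertex operator
algebra with this decomposition into Fock spaces is the lattice vertex
operator algebra (\cite{DM}, section 5). \eop

\begin{thm}\label{class}
Let $M$ be a string such that $G(M)$ is a generalized Kac-Moody algebra
of singular weight. Then $M$ is a Conway string of some class $\nu$. If
$\rho\neq0$, then $\nu$ and a number $x>0$ can be chosen so that for
all $s>0$ the multiplicity of $e(s)$ as an eigenvalue of $\nu$ is
$\mult(sx\rho)$.
\end{thm}
{\em Proof:} The automorphism $g$ of $V=V_\Lambda$ permutes the spaces
$\Omega_\lambda$. So it acts on $V_1=\Lambda\otimes\C$ by some
$\nu\in O(\Lambda)$, and $\Lambda^\nu\otimes\C=E^\perp\otimes\C$. The
statement about the eigenvalues is (\ref{eigen}). The commutant of the
currents $E^\perp$ in $V$ is $V_{\Lambda_\nu}$, and their commutant in
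$V^g$ is $C_0$. Hence $C_0\cong C(\nu)$.

The $Y_C$ are nonzero intertwining operators between simple currents,
so $\al\mapsto C_\al$ is a homomorphism $\Gamma\to D(\nu)$. Let $L$ be
its kernel. The weights of $C_\al$ lie in $-\al^2/2+\Z$. This implies
that $L$ is even and $\Gamma\subset L'$. Thus
\[ |\Gamma/L|\leq|D(\nu)|\qquad\text{and}\qquad|\Gamma/L|\leq|L'/L|\,, \]
and we have to prove equality in both cases.

By Proposition \ref{period} the vector $\delta$ is primitive in $L$,
and $(\delta,\Gamma)=\Z$ by Proposition \ref{heis}. Write
$(\delta,L)=l\Z$. The positive definite lattice
$(L\cap\delta^\perp)/\Z\delta$ has determinant $|L'/L|/l^2$, and its
index in $(\Gamma\cap\delta^\perp)/\Z\delta$ is $|\Gamma/L|/l$. The
$S$-matrix of $C(\nu)$ gives
$\ch C_\al\sim|D(\nu)|^{-1/2}e^{\pi(26-n)/12y}$. Therefore
\[ \ch V=\sum_{\al\in(\Gamma\cap\delta^\perp)/\Z\delta}
\ch C_\al\,\frac{q^{\al^2/2}}{\eta^{n-2}}
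\sim\frac{|\Gamma/L|}{\sqrt{|D(\nu)|\,|L'/L|}}\,e^{2\pi/y}\,. \]
By Proposition \ref{leech} the constant is $1$. This gives both
equalities. \eop

There are finitely many classes $\nu$, and for each of them finitely
many lattices $L$ and isomorphisms $L'/L\to D(\nu)$. So strings realize
only finitely many generalized Kac-Moody algebras of singular weight.
The nonzero lattices $\Lambda^\nu$ have rank $2,4,6,8,10,12,16$ or $24$
\cite{K}, which gives the ranks listed in the introduction.

\section{A modular form of level 27}

In this section we construct the vector valued modular form which would
belong to an automorphism of $\Lambda$ of cycle shape $3^29^2$. A
nonabelian group of order $27$ takes the place of the missing cyclic
group.

We use the following facts from chapters 4, 10 and 11 of \cite{CS}. The
group $M_{24}$ acts on $\Lambda$ by permuting the coordinates. The
stabilizer of a sextet contains the nonsplit extension $3.A_6$. Its
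centre is generated by an element $\sigma$ of cycle shape $1^63^6$, and
$A_6$ acts naturally on the six fixed points and on the six $3$-cycles.
Let $P$ be the preimage of $\langle(123),(456)\rangle$. It is a
nonabelian group of order $27$ with centre $\langle\sigma\rangle$, and
its orbits have lengths $3,3,9,9$. The lattice $K=\Lambda^\sigma$ is
the Coxeter-Todd lattice. It has level $3$ and determinant $3^6$, and
$K'$ has minimal norm $4/3$.

Let $N=\Lambda^P$. For $p\neq3$ the lattice $N\otimes\Z_p$ is an
orthogonal summand of $\Lambda\otimes\Z_p$ and hence unimodular. The
coordinate frame is an orthogonal basis of $\Lambda\otimes\Z_3$
consisting of vectors of unit norm. The orbit sums of $P$ and $\sigma$
are therefore orthogonal bases of $N\otimes\Z_3$ and $K\otimes\Z_3$.
From this we read off the following.
\begin{itemize}
\item $N$ has rank $4$, level $9$ and determinant $3^6$.
\item $R=N/\sqrt3$ is even, of level $3$ and determinant $9$.
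\item The orthogonal projection of $K$ to $N\otimes\R$ lies in $N/3$.
\item The sublattice of $K'$ fixed by $P$ is $3N'$.
\end{itemize}

For $z\in N\otimes\C$ put $\zeta^\lambda=e((\lambda,z))$, and for a
lattice $X\subset\Lambda\otimes\R$ put
$\Theta_X=\sum_{\lambda\in X}q^{\lambda^2/2}\zeta^\lambda$. Note that
$\zeta^\lambda$ depends only on the projection $\mu$ of $\lambda$ to
$N\otimes\R$. The group $\mathit{SL}_2(\R)$ acts on functions of
$(\tau,z)$ by
\[ \phi|\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)(\tau,z)
=e\Big(\frac{-cz^2}{2(c\tau+d)}\Big)\,
\phi\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big)\,. \]
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and
$T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The
functions
\[ \phi_1=\frac{\Theta_N}{\eta(3\tau)^2\eta(9\tau)^2}\,,\qquad
\phi_3=\frac{\Theta_K}{\eta(\tau)^6\eta(3\tau)^6}\,,\qquad
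\phi_9=\phi_{27}=\frac{\Theta_\Lambda}{\eta(\tau)^{24}} \]
are weakly holomorphic Jacobi forms of weight $0$, index $N$ and
trivial character for $\Gamma_0(27)$, $\Gamma_0(3)$ and
$\mathit{SL}_2(\Z)$ respectively.

We combine them by the method which Wang and Williams \cite{WW1},
following Borcherds and Carnahan \cite{C}, apply to actual
automorphisms. For $(i,k)\in(\Z/27\Z)^2$ let $d=\gcd(i,k,27)$, choose
$A\in\mathit{SL}_2(\Z)$ with $(i,k)=(0,d)A$ and put $Z_{i,k}=\phi_d|A$.
Since $\phi_d$ is invariant under $\Gamma_0(27/d)$, this is well
defined and $Z_{ui,uk}=Z_{i,k}$ for units $u$. Clearly
$Z_{i,k}|A=Z_{(i,k)A}$ for all $A\in\mathit{SL}_2(\Z)$. So the
functions
\[ \chi_{i,j}=\frac1{27}\sum_{k\bmod27}e(-jk/27)\,Z_{i,k} \]
satisfy
\[ \chi_{i,j}|T=e(ij/27)\chi_{i,j}\,,\qquad
\chi_{i,j}|S=\frac1{27}\sum_{k,l}e\big(-(il+jk)/27\big)\chi_{k,l}\,. \]
We write the elements of the dual of $N\oplus\sqrt{27}\II_{1,1}$ as
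\[ \al=(\mu,i,j)\in N'\times\Z^2\,,\qquad\al^2/2=\mu^2/2-ij/27\,. \]
Then the theta decomposition
\[ \chi_{i,j}=\sum_{\mu\in N'/N}F_{(\mu,i,j)}\,\Theta_{\mu+N} \]
defines a modular form $F$ of weight $-2$ for the Weil representation
of this lattice. Let $L$ be the even overlattice
\[ L=\{(\mu,9a,9b)\mid\mu\in N,\ a=b\bmod3\}\,. \]
Its dual is $L'=\{(\mu,i,j)\mid i+j=0\bmod3\}$, and $\al^2/2\in3\Z$ for
all $\al\in L$.

\begin{prp}\label{integral}
The function $F$ is a modular form of weight $-2$ for the Weil
representation of $L$. Its coefficients are nonnegative integers.
\end{prp}
{\em Proof:} We calculate the $\chi_{i,j}$. Poisson summation gives
\[ \phi_1|S=\frac{\Theta_{N'}}{\eta(\tau/3)^2\eta(\tau/9)^2}\,,\qquad
\phi_3|S=\frac{\Theta_{K'}}{\eta(\tau)^6\eta(\tau/3)^6}\,. \]
In both cases the factor $1/27$ from the theta function cancels against
the factor from the eta product.

For the other cusps write $\phi_1(\tau,z)=\varphi(3\tau,\sqrt3z)$ with
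$\varphi=\Theta_R/\eta(\tau)^2\eta(3\tau)^2$. We have
$\varphi|T=e(-1/3)\varphi$. The denominator of $\varphi$ is an
eigenfunction of the Fricke involution of level $3$, which conjugates
$T^{-1}$ to
$\left(\begin{smallmatrix}1&0\\3&1\end{smallmatrix}\right)$. So this
matrix multiplies $\varphi$ by $e(1/3)$. Moreover
$\varphi|S=\Theta_{R'}/\eta(\tau)^2\eta(\tau/3)^2$ and
$TST=\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. It
follows that
\[ \phi_1|\left(\begin{smallmatrix}1&0\\9a&1\end{smallmatrix}\right)
=e(a/3)\phi_1\,,\qquad
\phi_1|\left(\begin{smallmatrix}1&0\\\pm3&1\end{smallmatrix}\right)
=e(\mp1/3)\,\xi(\tau\pm1/3,z)\,, \]
where
\[ \xi(\tau,z)=(\varphi|S)(3\tau,\sqrt3z)
=\frac{\Theta_{3N'}}{\eta(3\tau)^2\eta(\tau)^2}\,. \]
We distinguish three cases.

1. Let $3\nmid i$. Then $Z_{i,k}=\phi_1|ST^{k/i}$, where $k/i$ is taken
modulo $27$. So $\chi_{i,j}$ is the sum of the terms $q^x\zeta^\mu$ of
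$\phi_1|S$ with $x=ij/27\bmod1$. Its coefficients are nonnegative
integers. All exponents $x$ lie in $-1/27+\Z/9$, so $\chi_{i,j}$
vanishes unless $i+j=0\bmod3$.

2. Let $9|i$. Then $Z_{i,k}=e(ik/27)Z_{0,k}$ and
$\chi_{i,j}=\chi_{0,j-i}$. With $B_9=(\phi_9-\phi_3)/9$ and
$B_3=(\phi_3-\phi_1)/3$ we find
\begin{equation}\label{untwisted}
\chi_{0,j}=\begin{cases}
\,0&\text{if }\gcd(j,27)=1,\\
\,B_9&\text{if }\gcd(j,27)=3,\\
\,B_9+B_3&\text{if }\gcd(j,27)=9,\\
\,B_9+B_3+\phi_1&\text{if }\gcd(j,27)=27.
\end{cases}
\end{equation}
Now $\phi_9=\sum q^{\lambda^2/2+|\pi|-1}\zeta^\lambda$ counts the pairs
of a vector $\lambda\in\Lambda$ and a $24$-tuple $\pi$ of partitions.
The group $P$ permutes these pairs and preserves their monomials. The
pairs fixed by $\sigma$ are counted by $\phi_3$, and those fixed by $P$
are counted by $\phi_1$. Every subgroup of $P$ of order $9$ contains
$\sigma$. So a pair which is not fixed by $\sigma$ has an orbit of
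length $9$ or $27$. A pair fixed by $\sigma$ but not by $P$ has an
orbit of length $3$ or $9$. Hence $B_9$ and $B_3$ have nonnegative
integral coefficients.

3. Let $\gcd(i,27)=3$. We have $Z_{3,3v}=\phi_3|ST^v$, and
$Z_{3,k}=e(-k/3)\xi(\tau+k/3,z)$ for $3\nmid k$. Also
$\chi_{3u,j}=\chi_{3,uj}$ for units $u$. Let $b$ and $a$ be the
coefficients of $q^x\zeta^\mu$ in $\phi_3|S$ and in $\xi$. Summing over
$k$ shows that the coefficient of $q^x\zeta^\mu$ in $\chi_{i,j}$ is
\begin{equation}\label{twisted}
\begin{cases}
\,(b-a)/3+a&\text{if }x-ij/27\in1+3\Z,\\
\,(b-a)/3&\text{if $x-ij/27$ is any other integer},\\
\,0&\text{otherwise}.
\end{cases}
\end{equation}
As $x\in\Z/3$, it vanishes unless $3|j$. The series $\phi_3|S$ counts
the pairs of a vector in $K'$ and a family of partitions indexed by the
$12$ orbits of $\sigma$, where the partitions at the $3$-cycles are
weighted by $1/3$. The group $P$ acts on these pairs, and $\xi$ counts
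the fixed ones. So $b-a$ is a nonnegative multiple of $3$.

In each case $F$ is supported on $L'$. By the transformation formula
for $S$ it is then constant on the cosets of $L$ and defines a modular
form for $L$. \eop

As in section 2 we put $c(\lambda)=[F_\al](-\lambda^2/2)$ for
$\lambda=(\al,u)\in L'\oplus\II_{1,1}$. If $\al=(\mu,i,j)$, this is the
coefficient of $q^x\zeta^\mu$ in $\chi_{i,j}$ with
\[ x=\mu^2/2-\lambda^2/2=ij/27-u^2/2\,. \]
The $q^0$-terms of $\phi_9,\phi_3,\phi_1$ are the constants $24,6,0$.
So (\ref{untwisted}) gives
\begin{equation}\label{levelzero}
c(\mu,0,j)=\begin{cases}
\,4&\text{if $\mu=0$ and $9|j$},\\
\,2&\text{if $\mu=0$ and $\gcd(j,9)=3$},\\
\,0&\text{otherwise}.
\end{cases}
\end{equation}
In particular $c(0)=4$. Next we locate the poles of $F$.

\begin{prp}\label{poles}
Let $\lambda=(\al,u)$ have positive norm and $c(\lambda)\neq0$. Then
one of the following holds.
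\begin{enumerate}
\item[a)] $\lambda^2/2=1/k$ and $k\al\in L$ for some
$k\in\{1,3,9,27\}$.
\item[b)] $\lambda^2/2=1/3$, $\al\in3L'$ and $u^2/2=-1\bmod3$.
\end{enumerate}
\end{prp}
{\em Proof:} For $v\in\Lambda\otimes\R$ let $v_\perp$ be the component
orthogonal to $N$. Suppose the $P$-orbit of $v$ consists of $l$ vectors
whose differences have norm at least $d$. Adding the norms of all
differences gives $\binom l2d\leq l^2v_\perp^2$, i.e.
\begin{equation}\label{simplex}
v_\perp^2/2\geq\frac d4\Big(1-\frac1l\Big)\,.
\end{equation}
We go through the three cases of the previous proof.

In case 1 the only singular term of
$1/\eta(\tau/3)^2\eta(\tau/9)^2$ is $q^{-1/27}$. Since $27L'\subset L$,
a) holds with $k=27$. In the other two cases $3$ divides $i$ and $j$.
Then $\lambda^2/2\in\Z/9$ and $9\al\in L$, so a) holds whenever
$\lambda^2/2\leq1/9$.

In case 2 the coefficient comes from a pair $(v,\pi)$ with
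$\lambda^2/2=1-v_\perp^2/2-|\pi|$, so $\pi$ is empty. We apply
(\ref{simplex}) with $d=4$. If the pair contributes to $B_9$, then
$\lambda^2/2\leq1/9$. If it contributes to $B_3$, then
$\lambda^2/2\leq1/3$, $\mu\in N/3$, and $9$ divides $i$ and $j$. This
implies $\lambda^2/2=1/3$ and $3\al\in L$. If it contributes to
$\phi_1$, then $\lambda^2/2=1$ and $\al\in L$.

In case 3 we have in the same way $\lambda^2/2=1/3-v_\perp^2/2$ with
$v\in K'$. If $v_\perp\neq0$, then (\ref{simplex}) with $d=4/3$ and
$l\geq3$ gives $\lambda^2/2\leq1/9$. Otherwise $\lambda^2/2=1/3$,
$\mu=v\in3N'$ and $a=b=1$. Then (\ref{twisted}) shows that
$u^2/2=-1\bmod3$. Since $\mu^2/2$ is integral, we also have
$(i/3)(j/3)=-1\bmod3$. Hence $\al/3\in L'$ and b) holds. \eop

\section{A generalized Kac-Moody algebra which is not a bosonic string}

In this section we show that the lift of $F$ is a denominator function
and that no string realizes the corresponding Lie algebra.

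By Proposition \ref{integral} the form $F$ lifts to a holomorphic
automorphic product $\Psi$ on the lattice $L\oplus\II_{1,1}$ of
signature $(6,2)$. Its weight $c(0)/2=2$ is singular. Wang and Williams
\cite{WW2} have shown that a holomorphic product of singular weight has
only simple zeros, and that it changes its sign under the reflection in
every rational quadratic divisor on which it vanishes.

An automorphic product is also an automorphic product on each
sublattice of finite index. Write $\II_{1,1}=\Z^2$ with
$(a,b)^2/2=-ab$, and let $H$ be the sublattice defined by
$a+b=0\bmod3$.

\begin{prp}
The product $\Psi$ is reflective on $L\oplus H$, i.e.\ its zeros are
simple and the reflections in them preserve $L\oplus H$.
\end{prp}
{\em Proof:} The reflection in a vector $\lambda$ of the dual lattice
with $\lambda^2/2=1/k$ preserves $L\oplus H$ if
$k\lambda\in L\oplus H$. In case a) of Proposition \ref{poles} this is
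clear for $k>1$. For $k=1$ we have $u^2/2=1\bmod3$, which implies
$u\in H$. In case b) the congruence for $u^2/2$ gives $u/3\in H'$, and
the criterion applies to $\lambda/3$ with $k=27$. \eop

Let $\Delta$ be the set of $\al\in L'$ with $\al^2>0$ and
$c(\al)\neq0$, and let $W$ be the group generated by the reflections
$w_\al$, $\al\in\Delta$. We call $(\mu,i,j)$ positive if $i>0$, or if
$i=0$ and $j>0$. A vector with $c(\al)\neq0$ has $ij\geq-27$. So on
these vectors positivity is defined by the inner product with
$(0,1,28)$, which has negative norm. By (\ref{levelzero}) the elements
of $\Delta$ have $i\neq0$, and we have fixed a Weyl chamber.

\begin{thm}\label{den}
Let $\rho=(0,0,1)$. The expansion of $\Psi$ at the cusp given by
$\II_{1,1}$ is
\[ e^\rho\prod_{\al\in L',\ \al>0}(1-e^\al)^{c(\al)}
=\sum_{w\in W}\det(w)\,w\Big(e^\rho\prod_{k\geq1}
(1-e^{3k\rho})^2(1-e^{9k\rho})^2\Big)\,. \]
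It is the denominator identity of a generalized Kac-Moody algebra $G$
with Cartan subalgebra $L\otimes\C$ and root multiplicities $c(\al)$.
The simple roots of $G$ are the simple roots of $\Delta$ and the
vectors $3k\rho$, $k\geq1$. The latter have multiplicity $4$ if $3|k$
and multiplicity $2$ otherwise.
\end{thm}
{\em Proof:} Let $\al\in\Delta$. Case b) of Proposition \ref{poles}
does not occur for $u=0$, so $\al^2/2=1/k$ and $k\al\in L$. Hence
$2(\al,\bt)/\al^2\in\Z$ for all $\bt\in L'$. If $\al=s\bt$ with
$\bt\in L'$ and an integer $s>1$, this forces $s=2$, which is
impossible because $\bt^2/2\in\Z/27$. So $\al$ is primitive. Thus
$\Delta$ is the set of primitive vectors in $L'$ on whose orthogonal
complement $\Psi$ vanishes. By \cite{WW2} we have $c(\al)=1$ and
$w_\al\Psi=-\Psi$. It follows that $\Delta$ is a reduced
crystallographic root system invariant under $W$.

We determine the vector $\rho$ in (\ref{product}). Crossing the wall of
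a simple root $\al$ replaces the factor $1-e^\al$ by
$-e^\al(1-e^{-\al})$. The leading term for the neighbouring chamber is
therefore $-e^{\rho+\al}$. By antisymmetry it is also
$-e^{w_\al\rho}$. So $(\rho,\al)=-\al^2/2$ for all simple roots. The
vectors
\[ (\mu,\,1,\,27\mu^2/2-1)\,,\qquad\mu\in N', \]
have $\al^2/2=1/27$ and lie in $\Delta$ by case 1 in the proof of
Proposition \ref{integral}. They are simple because all positive
elements of $\Delta$ have $i\geq1$. They span $L\otimes\R$, so that
$\rho=(0,0,1)$.

The sum side now follows by the argument of Borcherds for the fake
monster algebra. The support of $\Psi$ is $W$-invariant and consists of
norm $0$ vectors $v=\rho+\bt$, where $\bt$ is a sum of positive vectors
with $c\neq0$. If $(v,\al)>0$ for a simple root $\al$, then $w_\al$
decreases the coordinate $i$ of $v$, which is a nonnegative integer. So
up to the action of $W$ we may assume that $(v,\al)\leq0$ for all
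positive $\al\in\Delta$. The other summands of $\bt$ lie in the
positive cone, as do $v$ and $\rho$. Thus $(v,\bt)\leq0$ and
$(v,\rho)\leq0$. The sum of these numbers is $v^2=0$. Hence
$(v,\rho)=0$ and $v$ is a multiple of $\rho$. By (\ref{levelzero}) the
part of $\Psi$ supported on $\R\rho$ is
$e^\rho\prod(1-e^{3k\rho})^2(1-e^{9k\rho})^2$. The stabilizer of $\rho$
in $W$ is trivial because $\rho$ lies on no mirror. This proves the
identity.

The listed simple roots have nonpositive mutual inner products and
satisfy the integrality condition. So they define a generalized
Kac-Moody algebra $G$ with Weyl vector $\rho$. The imaginary simple
roots are mutually orthogonal, and therefore the sum in the denominator
identity of $G$ is the one in the theorem. The exponents of a product
are determined by its expansion, so that $\mult(\al)=c(\al)$. \eop

\begin{thm}\label{counter}
The denominator identity of $G$ is a reflective automorphic product of
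singular weight, but no string realizes $G$.
\end{thm}
{\em Proof:} The first statement has just been shown. Suppose a string
realizes $G$, and choose $\nu\in O(\Lambda)$ and $x$ as in Theorem
\ref{class}. Then the function $j\mapsto\mult(j\rho)$ on the positive
reals has period $x$, and its sum over $0<j\leq x$ is $24$. By
(\ref{levelzero}) the number $x$ is a multiple of $9$ and this sum is
$8x/9$. Hence $x=27$. So each third root of unity is an eigenvalue of
$\nu$ of multiplicity $4$, and each primitive ninth root of unity is an
eigenvalue of multiplicity $2$. This means that $\nu$ has order $9$ and
cycle shape $3^29^2$.

The group $O(\Lambda)$ has three classes of elements of order $9$.
Their cycle shapes are $1^{-3}9^3$, $3^{-1}9^3$ and $1^33^{-2}9^3$
\cite{K}. This is a contradiction. \eop

\begin{thebibliography}{SWW2}

\bibitem[ACMS]{ACMS} D.\ Alexander, C.\ Cummins, J.\ McKay, C.\ Simons,
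{\em Completely replicable functions}, in: Groups, combinatorics and
geometry, Cambridge University Press, 1992.

\bibitem[B1]{B1} R.\ E.\ Borcherds, {\em The monster Lie algebra},
Adv.\ Math.\ {\bf 83} (1990), 30--47.

\bibitem[B2]{B2} R.\ E.\ Borcherds, {\em Monstrous moonshine and
monstrous Lie superalgebras}, Invent.\ Math.\ {\bf 109} (1992),
405--444.

\bibitem[B3]{B3} R.\ E.\ Borcherds, {\em A characterization of
generalized Kac-Moody algebras}, J.\ Algebra {\bf 174} (1995),
1073--1079.

\bibitem[B4]{B4} R.\ E.\ Borcherds, {\em Automorphic forms with
singularities on Grassmannians}, Invent.\ Math.\ {\bf 132} (1998),
491--562.

\bibitem[B5]{B5} R.\ E.\ Borcherds, {\em Problems in moonshine}, in:
First International Congress of Chinese Mathematicians, Amer.\ Math.\
Soc., 2001.

\bibitem[C]{C} S.\ Carnahan, {\em Generalized moonshine, II: Borcherds
products}, Duke Math.\ J.\ {\bf 161} (2012), 893--950.

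\bibitem[CKS]{CKS} T.\ Creutzig, A.\ Klauer, N.\ R.\ Scheithauer, {\em
Natural constructions of some generalized Kac-Moody algebras as bosonic
strings}, Commun.\ Number Theory Phys.\ {\bf 1} (2007), 453--477.

\bibitem[CLM]{CLM} N.\ Chigira, C.\ H.\ Lam, M.\ Miyamoto, {\em
Orbifold construction and Lorentzian construction of Leech lattice
vertex operator algebra}, arXiv:2104.03098.

\bibitem[CM]{CM} S.\ Carnahan, M.\ Miyamoto, {\em Regularity of
fixed-point vertex operator subalgebras}, arXiv:1603.05645.

\bibitem[CS]{CS} J.\ H.\ Conway, N.\ J.\ A.\ Sloane, {\em Sphere
packings, lattices and groups}, 3rd ed., Springer, 1999.

\bibitem[DL]{DL} C.\ Dong, J.\ Lepowsky, {\em Generalized vertex
algebras and relative vertex operators}, Birkh\"auser, 1993.

\bibitem[DM]{DM} C.\ Dong, G.\ Mason, {\em Rational vertex operator
algebras and the effective central charge}, Int.\ Math.\ Res.\ Not.\
(2004), 2989--3008.

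\bibitem[DSW]{DSW} T.\ Driscoll-Spittler, N.\ R.\ Scheithauer, J.\
Wilhelm, {\em Reflective modular varieties and their cusps},
arXiv:2312.02768.

\bibitem[EMS]{EMS} J.\ van Ekeren, S.\ M\"oller, N.\ R.\ Scheithauer,
{\em Construction and classification of holomorphic vertex operator
algebras}, J.\ Reine Angew.\ Math.\ {\bf 759} (2020), 61--99.

\bibitem[FGZ]{FGZ} I.\ B.\ Frenkel, H.\ Garland, G.\ J.\ Zuckerman,
{\em Semi-infinite cohomology and string theory}, Proc.\ Natl.\ Acad.\
Sci.\ USA {\bf 83} (1986), 8442--8446.

\bibitem[H]{H} G.\ H\"ohn, {\em On the genus of the Moonshine module},
arXiv:1708.05990.

\bibitem[HS1]{HS1} G.\ H\"ohn, N.\ R.\ Scheithauer, {\em A natural
construction of Borcherds' fake baby monster Lie algebra}, Amer.\ J.\
Math.\ {\bf 125} (2003), 655--667.

\bibitem[HS2]{HS2} G.\ H\"ohn, N.\ R.\ Scheithauer, {\em A generalized
Kac-Moody algebra of rank 14}, J.\ Algebra {\bf 404} (2014), 222--239.

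\bibitem[K]{K} T.\ Kondo, {\em The automorphism group of Leech lattice
and elliptic modular functions}, J.\ Math.\ Soc.\ Japan {\bf 37}
(1985), 337--362.

\bibitem[L]{L} C.\ H.\ Lam, {\em Cyclic orbifolds of lattice vertex
operator algebras having group-like fusions}, Lett.\ Math.\ Phys.\
{\bf 110} (2020), 1081--1112.

\bibitem[LL]{LL} J.\ Lepowsky, H.\ Li, {\em Introduction to vertex
operator algebras and their representations}, Birkh\"auser, 2004.

\bibitem[LZ]{LZ} B.\ H.\ Lian, G.\ J.\ Zuckerman, {\em New perspectives
on the BRST-algebraic structure of string theory}, Commun.\ Math.\
Phys.\ {\bf 154} (1993), 613--646.

\bibitem[M1]{M1} S.\ M\"oller, {\em A cyclic orbifold theory for
holomorphic vertex operator algebras and applications}, thesis,
arXiv:1611.09843.

\bibitem[M2]{M2} S.\ M\"oller, {\em Natural construction of ten
Borcherds-Kac-Moody algebras associated with elements in $M_{23}$},
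Commun.\ Math.\ Phys.\ {\bf 383} (2021), 35--70.

\bibitem[P]{P} J.\ Polchinski, {\em String theory}, vol.\ 1, Cambridge
University Press, 1998.

\bibitem[S]{S} N.\ R.\ Scheithauer, {\em On the classification of
automorphic products and generalized Kac-Moody algebras}, Invent.\
Math.\ {\bf 164} (2006), 641--678.

\bibitem[SWW1]{SWW1} K.\ Sun, H.\ Wang, B.\ Williams, {\em
Hyperbolization of affine Lie algebras}, arXiv:2312.03234.

\bibitem[SWW2]{SWW2} K.\ Sun, H.\ Wang, B.\ Williams, {\em Singular
automorphic products and BKM algebras}, arXiv:2609.15658.

\bibitem[WW1]{WW1} H.\ Wang, B.\ Williams, {\em The fake monster
algebra and singular Borcherds products}, arXiv:2207.14518.

\bibitem[WW2]{WW2} H.\ Wang, B.\ Williams, {\em On the non-existence of
singular Borcherds products}, arXiv:2301.13367.

\end{thebibliography}

\end{document}
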